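# Laws of the iterated logarithm and invariance principles for the capacity and the cardinality of the range of stable random walks in low dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the upper and the lower law of the iterated logarithm for the capacity of the range of symmetric $\alpha$-stable random walks on $\mathbb Z^d$, $\alpha<2$, in the whole region $1<d/\alpha\le 5/2$, and for the cardinality of the range when $1<d/\alpha\le3/2$. Below the critical ratio the two laws have different normalizations. At the critical ratio we locate the exact threshold at which Khintchine's law breaks down. The almost sure invariance principle conjectured there by Cygan, Sandrić and Šebek holds under normal attraction and is false in general. For $2<d/\alpha<5/2$ we prove, under a rate condition, an invariance principle in which Brownian motion is replaced by the renormalized Green energy of the stable process.

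## 1. Introduction

Consider a random walk $S_n=X_1+\dots+X_n$, $S_0=0$, on $\mathbb Z^d$ with i.i.d. steps, and its range $\mathcal R_n=\{S_1,\dots,S_n\}$. If the walk is transient, the equilibrium measure and the capacity of a finite set $A$ are
$$e_A(x)=\mathbf 1_A(x)\,\mathbb P(x+S_n\notin A\text{ for all }n\ge1),\qquad \operatorname{Cap}(A)=\sum_xe_A(x).$$
We write $\mathcal C_n=\operatorname{Cap}(\mathcal R_n)$, and $\overline Z=Z-\mathbb EZ$ for an integrable random variable $Z$.

This article concerns the almost sure growth of $\mathcal C_n$ and $|\mathcal R_n|$ for symmetric $\alpha$-stable walks. Cygan, Sandrić and Šebek [14] showed that the centered processes stay close to a Brownian path when $d/\alpha>5/2$ and $d/\alpha>3/2$, respectively. They conjectured that for the capacity this persists at $d/\alpha=5/2$, with a clock determined by the variance, and that below $5/2$ another process takes the place of Brownian motion. We determine both laws of the iterated logarithm in all the remaining transient cases with $\alpha<2$. We show that the first conjecture holds for some walks and fails for others, and we confirm the second for $2<d/\alpha<5/2$ under a rate condition.

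The study of $|\mathcal R_n|$ goes back to Dvoretzky and Erdős [17]. Le Gall [24] discovered its non-Gaussian fluctuations in the plane. Le Gall and Rosen [25] found the limit laws for stable walks, and functional versions are due to Baccara [4]. For strongly transient walks, the law of the iterated logarithm and the invariance principle were proved by Jain and Pruitt [21] and Hamana [18]. Walks with finite variance in dimensions two and three were treated in [7, 8, 6]. For stable processes, laws of the iterated logarithm are known for the renormalized self-intersection local time [5] and for its Riesz potentials [12].

For the capacity, Jain and Orey [19] proved the law of large numbers. Limit laws for the simple random walk were obtained in [2, 3, 10, 26], and for stable walks with $d/\alpha>5/2$ in [13]. Dembo and Okada [15] found the laws of the iterated logarithm for the simple random walk in all dimensions $d\ge3$, and Adhikari and Okada [1] identified the lower constant for $d=4$. These two papers, together with [6], are the closest to the present one. We know of no earlier law of the iterated logarithm for $\mathcal C_n$ or $|\mathcal R_n|$ in the cases considered below.

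### Assumptions and main results

The following two conditions are in force throughout.

**A1.** The walk is symmetric, its steps generate $\mathbb Z^d$, and $S_n/b(n)$ converges in law to $Y_1$. Here $Y$ is a non-degenerate symmetric $\alpha$-stable process, $0<\alpha<2$, and $b(t)=t^{1/\alpha}\ell(t)$ with $\ell$ slowly varying.

**A2.** $\mathbb P(X_1=0)>0$.

Let $\hat p$ be the characteristic function of $X_1$, let $\mathbb Ee^{i\xi\cdot Y_t}=e^{-t\psi(\xi)}$, and let $\mathfrak p_t$ be the density of $Y_t$. We put
$$\kappa=\frac d\alpha-1,\qquad k=k_n=\log\log n,\qquad m(n)=\mathbb E\,\mathcal C_n,\qquad \phi(n)=\operatorname{Var}\mathcal C_n,$$
and interpolate $m$ and $\phi$ linearly. We also set
$$q(t)=\frac{t}{b(t)^{d}},\qquad g(t)=\sum_{1\le j\le t}q(j),\qquad h(t)=\begin{cases}t^2q(t),&\kappa>1,\\ t^2q(t)/g(t)^2,&\kappa\le1.\end{cases}$$
If $\kappa>1$, then $\gamma=\lim m(n)/n$ is positive. In this case let $\chi=\gamma^2$ and
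$$\mathcal D(u)=\int\psi|\hat u|^2\frac{d\xi}{(2\pi)^d},\qquad \mathcal H(f)=\int\frac{|\hat f|^2}{\psi}\frac{d\xi}{(2\pi)^d},\qquad \Theta=\sup_{\|u\|_2=1}\frac{\mathcal H(u^2)}{\mathcal D(u)^\kappa}.$$
For $1<\kappa\le 3/2$ the constant $\Theta$ is finite, by the Hardy–Littlewood–Sobolev and the fractional Gagliardo–Nirenberg inequalities. Finally,
$$\Psi_n=\max_{0\le t\le1}\Big\{\sqrt{2(1-t)k\,\phi(n)}+\chi\Theta\, t^\kappa k^2h(n/k)\Big\}.$$

**Theorem 1.1.** *There are constants $c_1,\dots,c_4\in(0,\infty)$ such that the following hold almost surely.*

*(i) If $0<\kappa<1$, that is, $1<d/\alpha<2$, then*
$$\limsup_{n\to\infty}\frac{q(n/k)}{k}\,\mathcal C_n=c_1,\qquad \liminf_{n\to\infty}q(n/k)\,\mathcal C_n=c_2.$$

*(ii) If $\kappa=1$, that is, $d/\alpha=2$, then*
$$\limsup_{n\to\infty}\frac{\overline{\mathcal C}_n}{k\,m(n/k)-m(n)}=1,\qquad \liminf_{n\to\infty}\frac{\overline{\mathcal C}_n}{\min\{m(n),\,k^2h(n/k)\}}=-c_3.$$

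*(iii) If $1<\kappa<3/2$, that is, $2<d/\alpha<5/2$, then*
$$\limsup_{n\to\infty}\frac{\overline{\mathcal C}_n}{k\,h(n/k)}=c_4,\qquad \liminf_{n\to\infty}\frac{\overline{\mathcal C}_n}{k^2h(n/k)}=-\chi\Theta.$$

*(iv) If $\kappa=3/2$, that is, $d/\alpha=5/2$, then*
$$\limsup_{n\to\infty}\frac{\overline{\mathcal C}_n}{k\sqrt{2\phi(n/k)}}=1,\qquad \liminf_{n\to\infty}\frac{\overline{\mathcal C}_n}{\Psi_n}=-1.$$

For constant $\ell$ the normalizations have the following orders.

| | upper law | lower law |
|---|---|---|
| $0<\kappa<1$ | $n^\kappa k^{1-\kappa}$ | $(n/k)^\kappa$ |
| $\kappa=1$ | $n\log k/\log^2n$ | $nk/\log^2n$ |
| $1<\kappa<3/2$ | $n^{2-\kappa}k^{\kappa-1}$ | $n^{2-\kappa}k^{\kappa}$ |
| $\kappa=3/2$ | $\sqrt{nk\log n}$ | $\sqrt{nk\log n}$ |

For the simple random walk on $\mathbb Z^3$, where $d/\alpha=3/2$, the upper normalization is $\sqrt{nk}/\log k$ by [15]. Part (i) shows that the factor $\log k$ disappears whenever $\alpha<2$. Thus the law is not determined by the ratio $d/\alpha$ alone.

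In the critical case the behavior is governed by
$$\beta_n=\frac{k^2h(n)^2}{\phi(n)}\asymp\frac{(\log\log n)^2\,\ell(n)^{-2d}}{\sum_{j\le n}j^{-1}\ell(j)^{-2d}},$$
where the comparison comes from Lemma 6.1.

**Corollary 1.2.** *Let $\kappa=3/2$ and $\beta_c=32/(27\chi^2\Theta^2)$. If $\limsup\beta_n\le\beta_c$, then Khintchine's law holds:*
$$\limsup_{n\to\infty}\frac{\overline{\mathcal C}_n}{\sqrt{2k\phi(n)}}=1,\qquad\liminf_{n\to\infty}\frac{\overline{\mathcal C}_n}{\sqrt{2k\phi(n)}}=-1\qquad\text{a.s.}$$
*If $\liminf\beta_n>\beta_c$, the lower limit is strictly less than $-1$. It equals $-\infty$ if $\beta_n\to\infty$.*

Every slowly varying $\ell$ occurs: take $\mathbb P(X_1=x)$ proportional to $|x|^{-d}/b^{-1}(|x|)$ for large $x$. Constant $\ell$ gives $\beta_n\asymp k^2/\log n$, whereas $\ell(t)=\exp(-\log t/\log\log t)$ gives $\beta_n\asymp k$.

Below the critical ratio, the invariance principle needs a rate of attraction.

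**A3.** $b(t)=t^{1/\alpha}$ and $1-\hat p(\xi)=\psi(\xi)+O(|\xi|^{\alpha+\eta})$ as $\xi\to0$, for some $\eta>0$.

This holds, for example, when $1-\hat p=(1-d^{-1}\sum_i\cos\xi_i)^{\alpha/2}$. Let $\mathfrak k_\epsilon=\int_\epsilon^\infty\mathfrak p_s\,ds$. The renormalized Green energy $\Gamma_t$ of $Y$ is the $L^2$ limit, as $\epsilon\to0$, of
$$\Gamma^\epsilon_t=\overline{\int_0^t\!\!\int_0^t\mathfrak k_\epsilon(Y_u-Y_{u'})\,du\,du'}.$$
For isotropic $Y$ this is a multiple of the process constructed in [12].

**Theorem 1.3.** *The following hold, on an enlarged probability space if necessary.*

*(a) If $\kappa=3/2$ and $\beta_n\to0$, there is a standard Brownian motion $B$ with*
$$\overline{\mathcal C}_n-B_{\phi(n)}=o\big(\sqrt{k\phi(n)}\big)\quad\text{a.s.}$$
*If $\beta_n=O((\log n)^{-\eta})$ for some $\eta>0$, in particular if $\ell$ is constant, the error is $O(\sqrt{\phi(n)}(\log n)^{-\delta})$ for some $\delta>0$.*

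*(b) If $\kappa=3/2$ and $\beta_n\to\infty$, there are no Brownian motion $B$ and deterministic times $t_n$ such that $\overline{\mathcal C}_n-B_{t_n}=O(\sqrt{k\phi(n)})$ a.s.*

*(c) If $1<\kappa<3/2$ and A3 holds, the walk can be coupled with $Y$ so that, for some $\delta>0$,*
$$\overline{\mathcal C}_n+\chi\,\Gamma_n=O(n^{2-\kappa-\delta})\quad\text{a.s.}$$

The same picture holds for the cardinality.

**Theorem 1.4.** *Let $1<d/\alpha\le3/2$, and redefine*
$$\kappa=d/\alpha,\quad q(t)=b(t)^{-d},\quad h(t)=t^2q(t),\quad\phi(n)=\operatorname{Var}|\mathcal R_n|,$$
$$\gamma=\mathbb P(S_n\ne0\text{ for all }n\ge1),\quad\chi=\gamma^2/2,\quad\mathcal H(f)=\|f\|_2^2,\quad\mathfrak k_\epsilon=\mathfrak p_\epsilon.$$
*Then Theorem 1.1(iii), (iv), Corollary 1.2 and Theorem 1.3 hold with $|\mathcal R_n|$ in place of $\mathcal C_n$, the cases being distinguished by the value of $\kappa$.*

We do not identify $c_1,\dots,c_4$. We prove no invariance principle for $\kappa\le1$, or for $\kappa=3/2$ with $\beta_n$ of order one.

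To explain the normalizations, cut the path into $k$ pieces. Upper deviations occur when the pieces stop interacting, as in [7, 15]. We force this by a hierarchy of large jumps whose total cost is only $e^{-Ck}$. Lower deviations occur when all $k^2$ pairs of pieces interact, and they are governed by the Green energy, as in [1, 12]. At the critical ratio this mechanism competes with the Gaussian one, and we obtain their joint deviations by an exponential tilt which does not change the scaling limit of the walk. The dyadic decomposition of [24] and moment methods from [25, 11] are used throughout.

Section 2 contains the moment estimates. Theorem 1.1 and Corollary 1.2 are proved in Section 3, Theorem 1.3 in Section 4, and Theorem 1.4 in Section 5. The appendix gives the order of the variance.

## 2. The Capacity Process: Preliminary Estimates

Throughout, $0<\kappa\le3/2$. The letters $c,C,\delta$ denote positive constants which may change from line to line. We take $b$ continuous and increasing, and extend $b,q,g,h$ to $[0,1]$ as constants. The function $q$ varies regularly with index $-\kappa$. The index of $h$ is $2-\kappa$ for $\kappa\ge1$ and $\kappa$ for $\kappa\le1$. Potter's bounds and Karamata's theorem [9] are used without comment.

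Let $p_j$ be the law of $S_j$, let $K=\sum_{j\ge0}p_j$ be the Green function, and put $K_j=p_j*K$. Fourier integrals are taken over $[-\pi,\pi]^d$ with normalized measure. We use the following standard consequences of A1 and A2 (see [25, 9]):

- $|\hat p|<1$ away from $0$, and $1-|\hat p(\xi)|\asymp1-\hat p(\xi)\asymp1/b^{-1}(1/|\xi|)$ near $0$;
- $b(n)^dp_n(x)-\mathfrak p_1(x/b(n))\to0$ uniformly in $x$;
- $\mathbb P(|X_1|>r)$ varies regularly with index $-\alpha$, and $\mathbb P(|X_1|>b(n))\asymp1/n$ for large $n$;
- for $r\ge1$,
$$\mathbb P\Big(\max_{j\le n}|S_j|>rb(n)\Big)\le Cr^{-\alpha/2}.\tag{2.1}$$

They give
$$\begin{gathered}\|K_j\|_\infty\le\int|\hat p|^j\hat K\le Cq(j),\qquad |K_j(x)-K_j(y)|\le Cq(j)\frac{|x-y|}{b(j)},\\ K_j(x)\le Cq(j)\Big(\frac{b(j)}{|x|}\Big)^{c}.\end{gathered}\tag{2.2}$$
The first two bounds follow by Fourier inversion. For the third, one half of a path ending at $x$ has displacement at least $|x|/2$, so $p_j(x)\le Cb(j)^{-d}(b(j)/|x|)^c$ for all small $c$. Moreover, if $M\sim\epsilon t$ and $t\to\infty$, then uniformly in $x$
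$$K_M(x)=q(t)\big(\mathfrak k_\epsilon(x/b(t))+o(1)\big).\tag{2.3}$$

Recall that $Ke_A=1$ on $A$, and that by [20, Lemma 2.3]
$$\operatorname{Cap}(A)^{-1}=\min\{\langle\mu,K\mu\rangle:\ \mu\text{ a probability measure on }A\}.\tag{2.4}$$
Since $\mathfrak k_1>0$, for every $D$ and all large $n$
$$K\ge K_n\ge c_Dq(n)\ \text{ on }\{|x|\le2Db(n)\},\qquad\operatorname{Cap}\{|x|\le Db(n)\}\le \frac{1}{c_Dq(n)}.\tag{2.5}$$

There is a translation invariant measure $\nu$ on the nonempty subsets $w$ of $\mathbb Z^d$ such that $\operatorname{Cap}(A)=\nu(w\cap A\ne\emptyset)$. It is the vague limit of $n^{-1}\sum_x\mathbb P(x+\mathcal R_n\in\cdot)$. Indeed, the mass of $\{w\cap A\neq\emptyset\}$ converges by the last exit decomposition, and these masses determine all cylinder sets. Consequently $m$ is concave, and
$$V(A,B):=\operatorname{Cap}(A)+\operatorname{Cap}(B)-\operatorname{Cap}(A\cup B)=\nu(w\text{ meets both }A\text{ and }B)$$
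is increasing and subadditive in each argument. Bonferroni's inequality reads
$$0\le\sum_a\operatorname{Cap}(A_a)-\operatorname{Cap}\Big(\bigcup_aA_a\Big)\le\sum_{a<a'}V(A_a,A_{a'}).\tag{2.6}$$

For an integer interval $I$ let $\mathcal R(I)=\{S_i:i\in I\}$ and $\mathcal C(I)=\operatorname{Cap}\mathcal R(I)$. The symbols $S'$ and $\mathcal R'$ refer to an independent copy of the walk. By symmetry, the ranges over two adjacent intervals, seen from their junction, are ranges of independent walks. For an even function $F$ set
$$Q^F(I,I')=\sum_{i\in I,\,j\in I'}F(S_i-S_j),\qquad\mathcal E^F_n=Q^F((0,n],(0,n]).$$
We omit the superscript when $F=K$.

The upper bound in the first lemma is from [2], and the proof starts from an identity of the kind used in [3].

**Lemma 2.1.** *For finite sets $A,B$ and $M\ge0$,*
$$\frac{2\langle e_A,K_Me_B\rangle}{1+\|K_M\|_\infty(\operatorname{Cap}A+\operatorname{Cap}B)}\le V(A,B)\le2\langle e_A,Ke_B\rangle.$$

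*Proof.* Let $e=e_{A\cup B}$. Then $\operatorname{Cap}A=\langle e,Ke_A\rangle=e(A)+\langle e\mathbf 1_{B\setminus A},Ke_A\rangle$, and likewise for $B$. Hence
$$V(A,B)=e(A\cap B)+\langle e\mathbf 1_{B\setminus A},Ke_A\rangle+\langle e\mathbf 1_{A\setminus B},Ke_B\rangle.$$
The upper bound follows since $e\le e_A$ on $A$ and $e\le e_B$ on $B$.

The measure $e_B-e\mathbf 1_{B\setminus A}$ is nonnegative, and its mass is $\operatorname{Cap}B-\operatorname{Cap}(A\cup B)+e(A)\le V(A,B)$. As $K\ge K_M$, the second term above is at least $\langle e_B,K_Me_A\rangle-V(A,B)\|K_M\|_\infty\operatorname{Cap}A$. The third term is treated in the same way. ∎

**Lemma 2.2.** *Let $v(n)=2m(n)-m(2n)$. Then $m(n)\asymp n/g(n)$ and $v(n)\asymp h(n)\asymp q(n)m(n)^2$. For all integers $p,s,t\ge1$ and all $z\in\mathbb Z^d$,*
$$\mathbb E\,\mathcal C_n^p\le p!\,m(n)^p,\qquad\big\|V(\mathcal R'[0,s],z+\mathcal R[0,t])\big\|_p\le Cp^2\sqrt{h(s/p)h(t/p)}.$$

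*Proof.* Choose $D$ so that the probability in (2.1) with $r=D$ is at most $1/2$. Let $A$ and $B$ be the parts of $\mathcal R'[0,n-1]$ and $\mathcal R_n$ traced before the walks leave the ball of radius $Db(n)$. The strong Markov property gives $m(n)\le\mathbb E\operatorname{Cap}B+m(n)/2$, and the same for $A$. By Lemma 2.1 with $M=n$ and (2.5),
$$v(n)\ge\mathbb EV(A,B)\ge c\,q(n)m(n)^2.$$
Therefore $2n/m(2n)\ge n/m(n)+c\,nq(n)$, and summing over dyadic $n$ gives $m(n)\le Cn/g(n)$. Conversely, $\mathcal C_n\ge n^2/\mathcal E_n$ by (2.4), and $\mathbb E\mathcal E_n\le Cng(n)$. Jensen's inequality gives $m(n)\ge cn/g(n)$.

Next, cut $\mathcal R[0,t]$ and $\mathcal R'[0,t]$ at the times $2^j$. Average over the point at which the later of two pieces starts. By Lemma 2.1 and (2.2), pieces with indices $i\le j$ contribute at most $Cq(2^j)m(2^i)m(2^j)$ to the mean of $V$. Summing,
$$\mathbb EV(\mathcal R'[0,t],\mathcal R[0,t])\le Ch(t).\tag{2.7}$$
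In particular $v\le Ch$.

For higher moments we adapt [25, Lemma 3.1]. Let $T_w$ be the hitting time of $w$, let $\lambda=p/t$, and put $f_w(x)=\mathbb E_xe^{-\lambda T_w}$. The integral $\int f_w(x)^2\nu(dw)$ does not depend on $x$. It is the mean of $V$ for two walks run up to independent geometric times, so it is at most $Ch(t/p)$ by (2.7). Put
$$\Phi_r=\mathbb E\big[e^{-\lambda T_{w_r}};\,T_{w_1}\le\dots\le T_{w_r}\big].$$
The Markov property at $T_{w_{r-1}}$ and Minkowski's inequality give $\|\Phi_r\|_{L^2(\nu(dw_r))}\le C\sqrt{h(t/p)}\,\Phi_{r-1}$. Hence the function $\Pi_t=\mathbb P(\max_{r\le p}T_{w_r}\le t)$ has norm at most $e^pp!(Ch(t/p))^{p/2}$ in $L^2(\nu^{\otimes p})$. By the Cauchy–Schwarz inequality and translation invariance, $\mathbb EV^p\le\|\Pi_s\|\,\|\Pi_t\|$.

The same ordering of hitting times, carried out in $L^1(\nu^{\otimes p})$ and without discounting, gives the bound on $\mathbb E\mathcal C_n^p$. ∎

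From now on $p$ denotes an even integer.

**Lemma 2.3.** *Let $I,I'$ be adjacent intervals of length at most $n$. Then $\|Q(I,I')\|_p\le Cp^2(n/p\vee1)^2q(n/p)$. If $\kappa>1$ and $M$ is even, then*
$$\|Q^{K-K_M}(I,I')\|_p\le Cp^2\sqrt{h(n/p)\min\{h(n/p),h(M)\}}.\tag{2.8}$$

*Proof.* Let $F$ be $K$ or $K-K_M$, so that $0\le\hat F\le\hat K$. Put $u=n/p\vee1$ and $\mathsf G_u=(1-e^{-1/u}|\hat p|)^{-1}$. Ordering the times gives
$$\Big|\mathbb E\prod_{r=1}^p\sum_{j}e^{i\xi_r\cdot S_j}\Big|\le e^p\sum_\pi\prod_{r=1}^p\mathsf G_u(\xi_{\pi(r)}+\dots+\xi_{\pi(p)}),$$
where $j$ runs over any subinterval of $[0,n]$ and $\pi$ over permutations. By Fourier inversion and the triangle inequality in $L^2(\prod\hat F(\xi_r)d\xi_r)$,
$$\mathbb E(Q^F)^p\le e^{2p}(p!)^2\int\prod_{r=1}^p\hat F(\xi_r)\,\mathsf G_u(\xi_r+\dots+\xi_p)^2\,d\xi.\tag{2.9}$$
Integrate over $\xi_1,\xi_2,\dots$ in turn. For even $j$ we have $\int\hat F(\xi)\hat p(\xi+\zeta)^jd\xi\le(F*p_j)(0)$, because $F\ge0$. For odd $j$ we use $|\hat p|^j\le\hat p^{j-1}$. If $F=K$, each integration therefore contributes at most
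$$C\sum_j(j+1)e^{-j/u}q(j)\le Cu^2q(u).$$
If $F=K-K_M$, then also $(F*p_j)(0)\le Cq(j)\min\{1,M/j\}$. So each integration contributes at most $C\sum_j\min\{j+1,M\}q(j)\le Ch(M)$ as well. ∎

The next lemma is a form of Latała's inequality [23].

**Lemma 2.4.** *Let $Z_1,\dots,Z_N$ be independent and centered, with $\|Z_a\|_r\le w(r)$ for $2\le r\le p$. Put $r_0=\max\{2,\lceil p/N\rceil\}$. Then*
$$\Big\|\sum_aZ_a\Big\|_p\le CpW,\qquad W=\max_{r_0\le r\le p}\Big(\frac Np\Big)^{1/r}\frac{w(r)}r.$$

*Proof.* With $x=1/(6W)$,
$$\mathbb E\Big(\sum_aZ_a\Big)^p\le p!\,x^{-p}\prod_a\Big(1+\sum_{r=2}^p\frac{x^r\mathbb E|Z_a|^r}{r!}\Big).$$
In each factor the terms with $r\ge r_0$ add up to at most $(p/N)\sum_{r\ge2}(e/6)^r\le p/N$. If $r_0>2$, the remaining terms, including the constant, add up to at most $e^{xw(r_0)}\le e^{p/N}$. Each factor is thus at most $e^{2p/N}$. ∎

We now introduce the dyadic decomposition. The points $\lfloor an2^{-j}\rfloor$ split $(0,n]$ into $2^j$ intervals, which form *generation $j$*. Let $\Delta_j$ be the sum over this generation of $V(\mathcal R(I'),\mathcal R(I''))$, where $I',I''$ are the two halves of the interval. The $2^j$ terms are independent. If $I_1,\dots,I_{2^J}$ is generation $J$, then
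$$\mathcal C_n=\sum_a\mathcal C(I_a)-\sum_{j<J}\Delta_j.\tag{2.10}$$
The first sum is deterministic once $2^J\ge n$. The energy $\mathcal E_n^F$ has the same decomposition, with $-2Q^F$ in place of $V$.

Let $\kappa\ge1$ and $N=2^j$. Then
$$\|\overline\Delta_j\|_p\le Cp^{5/2}\sqrt N\,h(n/N),\tag{2.11}$$
$$\|\overline\Delta_j\|_p\le Cp^2h(n/p)N^{-1/3}\qquad\text{if }N\le p\le n^{1/3},\tag{2.12}$$
$$\|\overline\Delta_j\|_p\le Ch(n/N)\big(\sqrt{pN}+p^{5/3}(N/p)^{1/4}\big)\qquad\text{if }p\le N\le n/p.\tag{2.13}$$
The first bound is the Marcinkiewicz–Zygmund inequality. The other two follow from Lemma 2.4 with $w(r)=Cr^2h(n/(Nr))$ and from $h(t/r)\le Cr^{-1/3}h(t)$, $1\le r\le t$. For (2.13) one separates $r\le4$ from $r>4$.

If $\kappa>1$, the same bounds hold for the generations of $Q$ and $Q^{K-K_M}$. For the latter, (2.8) also gives (2.12) with right-hand side
$$Cp^2\sqrt{h(n/p)h(M)}\,N^{-1/6}.\tag{2.14}$$

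**Lemma 2.5.** *Let $\kappa>1$. There is $\delta>0$ such that, for adjacent intervals $I,I'$ of length at most $n$,*
$$\|V(\mathcal R(I),\mathcal R(I'))-2\chi Q(I,I')\|_2\le Ch(n)n^{-\delta}.$$
*Consequently $W_n=\overline{\mathcal C}_n+\chi\overline{\mathcal E}_n$ satisfies $\|W_n\|_2\le C\sqrt n$ if $\kappa=3/2$, and $\|W_n\|_2\le Ch(n)n^{-\delta}$ if $\kappa<3/2$.*

*Proof.* The fourth moments are $O(h(n)^4)$, so by interpolation it suffices to prove the first bound in $L^1$. Let $A=\mathcal R(I)$, $B=\mathcal R(I')$ and $\mu_I=\sum_{i\in I}\delta_{S_i}$. Take an even $M\sim n^{1-\eta}$, with $\eta\le1/4$ small. Since $e_A\le\mu_I$ and $e_B\le\mu_{I'}$, Lemmas 2.1–2.3 give
$$\mathbb E|V(A,B)-2\langle e_A,K_Me_B\rangle|\le Cnq(M)h(n)+C\sqrt{h(n)h(M)}\le Ch(n)n^{-c\eta}.\tag{2.15}$$

We next replace $e_A$ by $\gamma\mu_I$. By (2.2), the function $f=K_Me_B$ satisfies
$$|f|\le Cnq(M),\qquad|f(x)-f(y)|\le Cnq(M)\min\{1,|x-y|/b(M)\}.$$
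Split $I$ into at most $2\sqrt n$ intervals $I_a$ of length at most $l=\lceil\sqrt n\rceil$, with ranges $A_a$. We have
$$0\le m(l)-\gamma l=\sum_{j\ge0}2^{-j-1}v(2^jl)\le Ch(l).\tag{2.16}$$
Hence the nonnegative measure $\sum_ae_{A_a}-e_A$ has mean mass at most $C\sqrt n\,h(l)\le Cn^{1-c}$. Further,
$$|\langle e_{A_a}-\gamma\mu_{I_a},f\rangle|\le Cnq(M)\Big(\big|\mathcal C(I_a)-\gamma|I_a|\big|+l\min\Big\{1,\frac{\operatorname{diam}A_a}{b(M)}\Big\}\Big).$$
By (2.1), (2.10), (2.11) and (2.16), the bracket has mean at most $Cl\,n^{-c}$, with $c$ independent of $\eta$. The total error is at most $Cn^{2-c}q(M)\le Ch(n)n^{2\eta-c}$.

We replace $e_B$ by $\gamma\mu_{I'}$ in the same way, and finally replace $Q^{K_M}$ by $Q$ using (2.8). A small $\eta$ gives the first claim. The dyadic decomposition then yields
$$\|W_n\|_2\le C\sum_j2^{j/2}h(n2^{-j})(n2^{-j})^{-\delta},$$
which gives the second. ∎

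Put $L(n)=\sum_{j\le n}h(j)^2/j^2$. Let $\sigma(n)=h(n)$ if $\kappa<3/2$, and $\sigma(n)=\sqrt{nL(n)}$ if $\kappa=3/2$. Lemma 6.1, which relies only on the results above, states that $\phi\asymp\sigma^2$ when $\kappa>1$.

**Lemma 2.6.** *We have $\|\overline{\mathcal C}_n\|_p\le Cp^3\sigma(n)$. There is $\delta_0>0$ such that, for every $p$ and $1\le t\le n$,*
$$\Big\|\max_{s\le t}|\overline{\mathcal C}_{n+s}-\overline{\mathcal C}_n|\Big\|_p+\big\|\overline{\mathcal C}_n-\overline{\mathcal C}(t,n]\big\|_p\le C_p\sigma(n)(t/n)^{\delta_0}.\tag{2.17}$$
*If $\kappa<1$, (2.17) also holds without centering.*

*Proof.* For $\kappa<1$ we have $m\asymp h$, and everything follows from subadditivity and $\|\mathcal C_t\|_p\le p\,m(t)$. For $1\le\kappa<3/2$ the first claim follows by summing (2.11).

Let $\kappa=3/2$ and $p\ge4$, and put $\mu=\max_{n\le n_0}\|\overline{\mathcal C}_n\|_p/\sigma(n)$. Apply (2.10) with $N=2^J\asymp(C'p)^4$. For $n\le2N$ use $|\overline{\mathcal C}_n|\le n$. For larger $n$ use (2.11) and Rosenthal's inequality with constant $Cp$ [22]. Since $\sqrt N\sigma(n/N)\le C\sigma(n)$ and $h\le C\sigma$,
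$$\mu\le Cp+CpN^{-1/4}\mu+Cp^{5/2}\log N+C\sqrt N.$$
For large $C'$ this gives $\mu\le Cp^3$, uniformly in $n_0$.

Adding or removing $t$ steps at one end changes $\overline{\mathcal C}_n$ by at most $C_p(\sigma(t)+\sqrt{h(n)h(t)})$ in $L^p$, by Lemma 2.2. This is at most $C_p\sigma(n)(t/n)^{\delta_0}$. The maximum is handled by dyadic chaining with $p>1/\delta_0$. ∎

**Lemma 2.7.** *Let $U_n$ be $\pm\overline{\mathcal C}_n$, or $\pm\mathcal C_n$ if $\kappa<1$. Suppose that $|a_n|\ge\sigma(n)k^{-C}$, and that $a_{n'}/a_n\to1$ whenever $n'/n\to1$. Let $0<\delta<1$.*

*(a) If $\mathbb P(U_n\ge a_n)\le e^{-(1+\delta)k}$ for large $n$, then $\limsup(U_n-a_n)/|a_n|\le0$ a.s.*

*(b) If $\mathbb P(U_n\ge a_n)\ge e^{-(1-\delta)k}$ for large $n$, then $\limsup(U_n-a_n)/|a_n|\ge0$ a.s.*

*Proof.* For (a), apply the Borel–Cantelli lemma along $n_j=\lfloor\exp(j^{1/(1+\delta/2)})\rfloor$. Since $n_{j+1}/n_j-1=O(j^{-c})$, (2.17) with a large $p$ controls the intermediate times.

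For (b), take $n_j=\lfloor\exp(j^{1+\delta})\rfloor$. The events that $U$, computed on $(n_{j-1},n_j]$, is at least $a_{n_j-n_{j-1}}$ are independent, and their probabilities are not summable. By (2.17), restoring the first $n_{j-1}$ steps changes $U$ by $o(|a_{n_j}|)$ a.s. ∎

## 3. The Capacity Process: Laws of the Iterated Logarithm

We write $\tau=n/k$. We will cut $(0,n]$ into $N\le2k^{10}$ blocks $I_a$ of length $l=n/N$. We may assume that $N$ divides $n$, since changing $n$ by $N$ changes $\mathcal C_n$ by at most $N$.

The first lemma shows that the pieces of the path can be separated at a bounded cost per piece.

**Lemma 3.1.** *Let $\kappa<3/2$ and $\eta>0$. There is $C_\eta$ such that, if $N\le k$ is a sufficiently large power of two and $n=Nl$, then*
$$\mathbb P\Big(\mathcal C_n\ge\tfrac N2m(2l)-\eta Nh(l)\Big)\ge e^{-C_\eta N}.$$

*Proof.* Take large constants $D$ and $R\ge12$, and put $d_0=Db(l)$ and $r_j=R^{j+1}d_0$. Let $2^{j(a)}$ be the largest power of two dividing $a$. Choose $t_0=0$, $t_N=n$, and integers $t_a\in(al-l/2,al]$ for $0<a<N$. Set $A_a=\mathcal R(t_{a-1},t_a]$. Let $F(t)$ be the event that
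$$\operatorname{diam}A_a\le d_0\quad(1\le a\le N),\qquad r_{j(a)}<|X_{t_a+1}|\le2r_{j(a)}\quad(0<a<N).$$
These conditions involve disjoint sets of steps. The events $F(t)$ are disjoint, since the times $t_a$ can be read from the large steps. For large $D$ each diameter condition has probability at least $1/2$. Since $\sum_aj(a)\le N$,
$$\sum_t\mathbb P(F(t))\ge2^{-N}\prod_{a<N}c\,(DR^{j(a)+1})^{-3}\ge e^{-C(D,R)N}.$$
It remains to show that the event in the lemma has conditional probability at least $1/2$ given $F(t)$.

On $F(t)$, induction shows that a dyadic group of $2^j$ consecutive sets $A_a$ has diameter at most $3R^jd_0$. Two sibling groups of this size are therefore at distance at least $r_j/2$. There are $N2^{j-1}$ pairs $a<a'$ lying in such sibling groups.

Fix one pair and condition on all steps outside $A_a$ and $A_{a'}$. Up to translation, the two sets are $\mathcal R'[0,s]$ and $z+\mathcal R[0,s']$, with $s,s'<2l$ and a fixed $z$ satisfying $|z|\ge r_j/2$. Each of the two walks is conditioned on an event of probability at least $1/2$.

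Cut the first walk at time $u=\lceil\epsilon l\rceil$. By Lemma 2.2 its initial part contributes at most $C\sqrt{h(u)h(l)}$ to the mean of $V$. For the remaining part we use Lemma 2.1, keep the diameter conditions only for this part and for $A_{a'}$, and average over $S'_u$. By (2.2) its contribution is at most
$$Cm(2l)^2\sup_{|x|\ge r_j/4}K_u(x)\le C\epsilon^{-2}R^{-c(j+1)}h(l).$$
Take $\epsilon=R^{-c(j+1)/4}$, and note that $\epsilon l\ge1$ because $N\le k$. We obtain
$$\mathbb E[V(A_a,A_{a'})\mid F(t)]\le CR^{-c'(j+1)}h(l),$$
with constants independent of $D$ and $R$. For large $R$, the sum over all pairs is at most $\eta Nh(l)/8$.

Given $F(t)$, the capacities of the sets $A_a$ are independent. By Lemma 2.6 and (2.1), their variances are at most $Ch(l)^2$ and their means are at least $m(t_a-t_{a-1})-CD^{-\alpha/4}h(l)$. Since $m(t)/t$ decreases, $\sum_am(t_a-t_{a-1})\ge\frac N2m(2l)$. For large $D$, the claim follows from (2.6) and the inequalities of Markov and Chebyshev. ∎

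**Lemma 3.2.** *Let $\kappa=3/2$ and $\xi_n=\overline{\mathcal C}_n/\sqrt{\phi(n)}$. Then $\phi$ varies regularly with index one, $\xi_n$ is asymptotically standard normal, and*
$$\limsup_{n\to\infty}\log\mathbb Ee^{t\xi_n}\le t^2/2,\qquad t\ge0.$$

*Proof.* By Karamata's theorem, $h(n)^2=o(nL(n))=o(\phi(n))$. Fix $N$ and cut $(0,n]$ into $N$ blocks of nearly equal lengths $l_a$. By (2.6) and Lemma 2.2, the variable $\sum_a\mathcal C(I_a)-\mathcal C_n$ is nonnegative and is $o(\sqrt{\phi(n)})$ in $L^2$. Hence $\phi(n)\sim N\phi(n/N)$, and with (2.17) this gives regular variation. The third moments of $\xi_n$ are bounded, so the Berry–Esseen theorem gives asymptotic normality on letting $N\to\infty$.

Let $\Lambda_n(t)=\log\mathbb Ee^{t\xi_n}$. The same decomposition gives, for $t\ge0$,
$$\Lambda_n(t)\le\sum_a\Lambda_{l_a}\big(tN^{-1/2}(1+o(1))\big)+t\,o(1).\tag{3.1}$$
Suppose that $\Lambda_l(t_0)\le1$. The inequality $e^x\le1+x+x^2/2+x_+^3e^x/6$ then yields
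$$\Lambda_l(t)\le t^2/2+C(t/t_0)^3,\qquad0\le t\le t_0/2,\tag{3.2}$$
with an absolute constant $C$. Take $N$ large. By (3.1) and (3.2) there is $n_0$ such that, for $n>n_0$ and any $t_0\le1$, the bounds $\Lambda_{l_a}(t_0)\le1$ imply $\Lambda_n(t_0)\le1$. Choose $t_0$ so that this bound holds for $2\le n\le n_0$. It then holds for all $n\ge2$.

Now (3.1) and (3.2) give $\limsup\Lambda_n(t)\le t^2/2+C(t/t_0)^3N^{-1/2}$ for every $t$ and all large $N$. ∎

For the third lemma let $1<\kappa\le3/2$, and let $N$ be the power of two in $[k^{10},2k^{10})$. Set
$$Z_a=-\frac{\overline{\mathcal C}(I_a)}{\sqrt{\phi(l)}},\qquad\Xi_n=\frac1{\sqrt{kN}}\sum_{a=1}^NZ_a\mathbf 1_{\{|Z_a|\le k^4\}}.$$
Lemma 2.6 with $p\approx3k$ gives, for large $n$,
$$\mathbb P(|Z_a|>k^4)\le e^{-3k}.\tag{3.3}$$
Let $\mathcal H_\epsilon(\mu)=\iint\mathfrak k_\epsilon(x-y)\mu(dx)\mu(dy)$. The kernel $\mathfrak k_\epsilon$ is nonnegative, positive definite and continuous, and it vanishes at infinity. Put
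$$\Upsilon_n=\mathcal H_\epsilon\Big(\frac1n\sum_{i=1}^n\delta_{S_i/b(\tau)}\Big)^{1/2},\qquad\Lambda_\epsilon(\theta)=\sup_{\|u\|_2=1}\big\{\theta\mathcal H_\epsilon(u^2)^{1/2}-\mathcal D(u)\big\}.$$

**Lemma 3.3.** *For $\epsilon>0$, $\lambda\in\mathbb R$ and $\theta\ge0$,*
$$\lim_{n\to\infty}\frac1k\log\mathbb E\,e^{k(\lambda\Xi_n+\theta\Upsilon_n)}=\frac{\lambda^2}2+\Lambda_\epsilon(\theta).$$

*Proof.* Since $k^4\sqrt{k/N}\to0$, a Taylor expansion and (3.3) give $k^{-1}\log\mathbb Ee^{k\lambda\Xi_n}\to\lambda^2/2$. Let $\mathbb P^\lambda$ be the law tilted by $e^{k\lambda\Xi_n}$. Under $\mathbb P^\lambda$ the blocks are still i.i.d. and symmetric, and the density of one block with respect to its original law is uniformly $1+o(1)$. In particular,
$$1-\mathbb E^\lambda\cos(\xi\cdot S_l)=(1+o(1))(1-\hat p(\xi)^l)$$
uniformly in $\xi$. As $l=o(\tau)$, the finite-dimensional laws of $S_{\lfloor t\tau\rfloor}/b(\tau)$ under $\mathbb P^\lambda$ converge to those of $Y$. So does the occupation measure up to time $T$, jointly with the endpoint.

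It remains to show that $k^{-1}\log\mathbb E^\lambda e^{k\theta\Upsilon_n}\to\Lambda_\epsilon(\theta)$. For both bounds we group the blocks into about $k/T$ stretches of length about $T\tau$.

*Upper bound.* The function $\mathcal H_\epsilon^{1/2}$ is a translation invariant seminorm. By the triangle inequality and independence, the upper limit is at most
$$T^{-1}\log\mathbb E\exp\big(\theta T\,\mathcal H_\epsilon(\mu_T)^{1/2}\big),\tag{3.4}$$
where $\mu_T$ is the normalized occupation measure of $Y$ on $[0,T]$.

Take a continuous compactly supported $F\ge0$ with $\|F-\mathfrak k_\epsilon\|_\infty\le\eta$. Let $F^R$ be its $R$-periodization, and let $\mathcal H_F$, $\mathcal H_{F^R}$ be the corresponding quadratic forms. Then $\mathcal H_\epsilon\le\mathcal H_{F^R}+\eta$ on probability measures. On the torus of side $R$, the occupation measures of $Y$ satisfy the large deviation upper bound with rate $\mathcal D_R(w)$ at $w^2dx$, where $\mathcal D_R$ is the Dirichlet form, and with infinite rate at all other measures [16]. Hence the upper limit of (3.4) as $T\to\infty$ is at most
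$$\sup_w\big\{\theta(\mathcal H_{F^R}(w^2)+\eta)^{1/2}-\mathcal D_R(w)\big\},$$
taken over periodic $w\ge0$ of unit norm on a period.

After a translation, $w^2$ has mass $1-O(R^{-1/2})$ in $[\sqrt R,R-\sqrt R]^d$. Choose $\zeta\ge0$ equal to one on this cube and supported in $[-\sqrt R,R+\sqrt R]^d$, with $|\nabla\zeta|\le CR^{-1/2}$. Require also that its translates $\zeta_z$, $z\in R\mathbb Z^d$, satisfy $\sum_z\zeta_z^2=1$. Then $u=\zeta w$ has unit norm, and $\mathcal H_F(u^2)\ge\mathcal H_{F^R}(w^2)-O(R^{-1/2})$. Furthermore,
$$\sum_z\big(\zeta_zw(x)-\zeta_zw(y)\big)^2=(w(x)-w(y))^2+w(x)w(y)\sum_z(\zeta_z(x)-\zeta_z(y))^2.$$
Integrating against the Lévy measure $\Pi$ of $Y$ gives
$$\mathcal D(u)\le\mathcal D_R(w)+C\int\min\{1,|y|^2/R\}\,\Pi(dy).$$
Let $R\to\infty$ and then $\eta\to0$. The upper limit is at most $\Lambda_\epsilon(\theta)$.

*Lower bound.* Let $u$ be smooth, of unit norm and supported in a ball $O$. Put $f=\mathfrak k_\epsilon*u^2/\mathcal H_\epsilon(u^2)^{1/2}$. By the Cauchy–Schwarz inequality, $k\Upsilon_n\ge\tau^{-1}\sum_if(S_i/b(\tau))$. Require each stretch to end in $b(\tau)O$. By the Markov property and weak convergence, the lower limit is at least
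$$T^{-1}\log\inf_{x\in \operatorname{cl}O}\mathbb E_x\big[e^{\theta\int_0^Tf(Y_s)ds};\,Y_T\in O\big].$$
Choose $T_0$ with $\mathfrak p_{T_0}\ge c$ on $O-O$, and let $\mathcal L$ be the generator of $Y$. The expectation is at least
$$c'\langle u,e^{(T-T_0)(\mathcal L+\theta f)}u\rangle\ge c'\exp\big((T-T_0)(\theta\mathcal H_\epsilon(u^2)^{1/2}-\mathcal D(u))\big),$$
by the spectral theorem and Jensen's inequality. Let $T\to\infty$ and optimize over $u$. ∎

**Proof of Theorem 1.1.** All the upper and lower limits are constant by the Hewitt–Savage law. So it suffices to prove deviation estimates to which Lemma 2.7 applies.

*Step 1: upper laws for $\kappa<3/2$.* If $\kappa<1$, then $\mathbb E\exp(\mathcal C_l/2m(l))\le2$ by Lemma 2.2. Subadditivity over $\lceil k\rceil$ blocks gives $\mathbb P(\mathcal C_n\ge Ck/q(\tau))\le e^{-2k}$. Lemma 3.1, with $\eta$ small and $N\asymp k$ chosen so that $C_\eta N\le k/2$, gives $\mathbb P(\mathcal C_n\ge ck/q(\tau))\ge e^{-k/2}$.

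Let $1\le\kappa<3/2$. For $V\ge0$ and $\lambda\ge0$ we have $\mathbb Ee^{-\lambda\overline V}\le\exp(\lambda^2\mathbb EV^2/2)$. Apply this to each generation in (2.10) and combine the generations by Hölder's inequality. This gives
$$\log\mathbb Ee^{\lambda\overline{\mathcal C}_l}\le C\lambda^2\Big(\sum_j2^{j/2}h(l2^{-j})\Big)^2\le C\lambda^2h(l)^2.$$
Put $a_n(N)=Nm(n/N)-m(n)$. For $N\asymp k$, subadditivity yields
$$\mathbb P\big(\overline{\mathcal C}_n\ge a_n(N)+Ckh(\tau)\big)\le e^{-2k}.$$
In the other direction, Lemma 3.1 gives, for a suitable $N\asymp k$,
$$\mathbb P\big(\overline{\mathcal C}_n\ge a_n(N/2)-\eta Nh(n/N)\big)\ge e^{-k/2}.$$
The function $a_n$ is increasing, and $a_n(2N)-a_n(N)=Nv(n/2N)\asymp Nh(n/N)$.

If $\kappa>1$, then $a_n(N)\asymp Nh(n/N)$, and a small $\eta$ proves the upper law in (iii). If $\kappa=1$, then $h(t)/t$ varies slowly, so both $h(n)$ and $kh(\tau)$ are $o(a_n(k))$. It follows that $a_n(N)\sim a_n(k)$ for $N\asymp k$, and that $a_n(k_n)$ has the regularity required in Lemma 2.7. This proves the upper law in (ii).

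*Step 2: the upper law for $\kappa=3/2$.* Take $N=\lfloor k\rfloor$. By (2.16),
$$\overline{\mathcal C}_n\le\sum_a\overline{\mathcal C}(I_a)+Ckh(\tau),$$
and $h(\tau)=o(\sqrt{\phi(\tau)})$. Lemma 3.2 with $t=\sqrt2$ gives
$$\mathbb P\big(\overline{\mathcal C}_n\ge(1+\eta)k\sqrt{2\phi(\tau)}\big)\le e^{-(1+2\eta+o(1))k}.$$

For the converse fix a large $x$ and a large integer $A$, and take $N\sim2(1-\eta)k/x^2$. Require $\overline{\mathcal C}(I_a)\ge x\sqrt{\phi(l)}$ for all $a$ not divisible by $A$, and leave the other blocks free. By Lemma 3.2 this event has probability at least $e^{-(1-\eta/2)k}$. Condition on it.

The conditional mean of $V$ for two blocks is at most $C_xh(l)$. If $j\ge1$ free blocks lie between them, it is at most $C_xl^2q(jl)\le C_xj^{-5/4}h(l)$, as we see by averaging over the displacements of the free blocks. The sum over all pairs thus has conditional mean $O(Nh(l))=o(N\sqrt{\phi(l)})$. The free blocks contribute $O(\sqrt{N\phi(l)})$ in $L^2$. By (2.6), with conditional probability tending to one,
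$$\overline{\mathcal C}_n\ge(1-2/A)Nx\sqrt{\phi(l)}\sim(1-2/A)\sqrt{1-\eta}\;k\sqrt{2\phi(\tau)}.$$
This proves the upper law in (iv).

*Step 3: lower laws for $\kappa\le1$.* Let $p\sim2k$, $p\ge2k$. If $\kappa<1$, then $t^2q(t)$ has index greater than one. Lemma 2.3 and the dyadic decomposition give $\|\mathcal E_n\|_p\le Cn^2q(n/p)$. Since $\mathcal C_n\ge n^2/\mathcal E_n$,
$$\mathbb P(\mathcal C_n\le c/q(\tau))\le e^{-2k}.$$
If $\kappa=1$, sum (2.12) over $2^j\le p$, (2.13) over $p<2^j\le\sqrt n$, and (2.11) over the remaining generations. This gives $\|\overline{\mathcal C}_n\|_p\le Cp^2h(n/p)$, so
$$\mathbb P(\overline{\mathcal C}_n\le-Ck^2h(\tau))\le e^{-2k}.$$
Also $\overline{\mathcal C}_n\ge-m(n)$ always.

For the converse bounds, require each block to end in the ball of radius $b(l)$, to stay in the ball of radius $Db(l)$, and to have capacity at most $z=m(l)+Dh(l)$. For large $D$ each block does so with conditional probability at least $c>0$, by weak convergence, (2.1) and Lemma 2.6. With $N=\lfloor c'k\rfloor$ the whole event has probability at least $e^{-k/2}$. On it $\mathcal C_n\le C/q(\tau)$ by (2.5), which proves (i).

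Let $\kappa=1$ and $w=c_Dq(l)$. Then $wz\asymp h(l)/m(l)\to0$. Split a probability measure on $\mathcal R_n$ into parts of mass $t_a$ carried by the blocks. By (2.4) and (2.5) its energy is at least
$$\sum_at_a^2/z+w\Big(1-\sum_at_a^2\Big)\ge\frac{1+(N-1)wz}{Nz}.$$
Put $x=Nh(l)/m(l)$. We have $Nz-m(n)=a_n(N)+DNh(l)\le CN^{5/4}h(l)$ and $Nm(l)\le CN^{1/4}m(n)$. Therefore $Nz\le m(n)(1+CN^{-1/2}x)$, and
$$\mathcal C_n\le m(n)\frac{1+CN^{-1/2}x}{1+cx}\le m(n)\big(1-c'\min\{1,x\}\big).$$
If $x\le1$, then $N^2h(l)=xNm(l)\le2x\,m(n)$. In all cases $\overline{\mathcal C}_n\le-c\min\{m(n),k^2h(\tau)\}$, which proves (ii).

*Step 4: lower laws for $1<\kappa\le3/2$.* We use the notation of Lemma 3.3, with $N=2^J$. Put $A_n=\sqrt{k\phi(n)}$ and $B_n=\chi k^2h(\tau)=\chi n^2q(\tau)$. We claim that for every $\eta>0$ and all small $\epsilon$,
$$\mathbb P\big(|\overline{\mathcal C}_n+A_n\Xi_n+B_n\Upsilon_n^2|>\eta B_n\big)=O(e^{-2k}).\tag{3.5}$$

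Center (2.10). By (3.3), its first sum equals $-\sqrt{kN\phi(l)}\,\Xi_n$ outside an event of probability $Ne^{-3k}$. By (2.11),
$$|\sqrt{N\phi(l)}-\sqrt{\phi(n)}|\le Ck^{1/10}h(n)=o(B_n/\sqrt k),$$
and Lemma 3.3 gives $\mathbb P(|\Xi_n|>3)\le e^{-2k}$. So the first sum may be replaced by $-A_n\Xi_n$.

In the second sum, Lemma 2.5 allows us to replace each $V$ by $2\chi Q$. The error is $o(B_n)$ outside an event of probability $n^{-c}$. Write $Q=Q^{K_M}+Q^{K-K_M}$ with an even $M\sim\epsilon\tau$, and take $p\sim2k$, $p\ge2k$. By (2.14) and (2.13), the centered sum of the terms $Q^{K-K_M}$ has $L^p$ norm at most
$$Cp^2\sqrt{h(n/p)h(M)}+Cp^{5/3}k^{1/10}h(n/p)\le(C\epsilon^c+o(1))B_n.$$
For small $\epsilon$ its contribution exceeds $\eta B_n/2$ with probability at most $e^{-2k}$.

The terms $2Q^{K_M}$ add up to $\mathcal E_n^{K_M}$ minus the energies of the $N$ blocks. The latter total at most $Cn^2q(M)/N=o(B_n)$. Also $\mathbb E\mathcal E_n^{K_M}\le CnMq(M)=o(B_n)$. Finally, $\chi\mathcal E_n^{K_M}=B_n(\Upsilon_n^2+o(1))$ by (2.3). This proves (3.5).

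As $\epsilon\downarrow0$ we have $\mathcal H_\epsilon\uparrow\mathcal H$. The dilation $u\mapsto r^{d/2}u(r\,\cdot)$ multiplies $\mathcal D(u)$ by $r^\alpha$ and $\mathcal H(u^2)$ by $r^{\alpha\kappa}$. Hence
$$\Lambda_\epsilon(\theta)\uparrow\Lambda_0(\theta)=\sup_{t\ge0}\{\theta\sqrt\Theta\,t^{\kappa/2}-t\}.$$
This function is differentiable, and its Legendre transform is $I(y)=(y^2/\Theta)^{1/\kappa}$, $y\ge0$. By Lemma 3.3 and Chebyshev's inequality, for $x,y\ge0$ and every $\epsilon$,
$$\limsup_{n\to\infty}k^{-1}\log\mathbb P\big((\Xi_n)_+\ge x,\ \Upsilon_n\ge y\big)\le-x^2/2-I(y).\tag{3.6}$$

Conversely, let $x\ge0$ and $y>0$. Choose points $\theta_\epsilon\to I'(y)$ at which the convex functions $\Lambda_\epsilon$ are differentiable. Then $\Lambda_\epsilon'(\theta_\epsilon)\to y$. Under the law tilted by $e^{k(x\Xi_n+\theta_\epsilon\Upsilon_n)}$, Lemma 3.3 shows that $(\Xi_n,\Upsilon_n)\to(x,\Lambda'_\epsilon(\theta_\epsilon))$ in probability. Therefore, for all small $\epsilon$,
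$$\liminf_{n\to\infty}k^{-1}\log\mathbb P\big(|\Xi_n-x|<\eta,\ |\Upsilon_n-y|<\eta\big)\ge-x^2/2-I(y)-\eta.\tag{3.7}$$

Now observe that
$$\Psi_n=\max\{A_nx+B_ny^2:\ x,y\ge0,\ x^2/2+I(y)\le1\}\asymp A_n+B_n.$$
Cover the set $\{x_+^2/2+I(y)\ge1+3\delta\}$ by finitely many sets as in (3.6), each of rate greater than $1+2\delta$. Apply (3.7) at the points of a fine finite net in $\{x^2/2+I(y)<1\}$. Together with (3.5), this shows that for each $\eta>0$ there is $\delta>0$ such that, for large $n$,
$$\mathbb P(-\overline{\mathcal C}_n\ge(1+\eta)\Psi_n)\le e^{-(1+\delta)k},\qquad\mathbb P(-\overline{\mathcal C}_n\ge(1-\eta)\Psi_n)\ge e^{-(1-\delta)k}.$$
Thus $\liminf\overline{\mathcal C}_n/\Psi_n=-1$ a.s. If $\kappa<3/2$, then $A_n=o(B_n)$ and $\Psi_n\sim\Theta B_n$. This completes (iii) and (iv). ∎

**Proof of Corollary 1.2.** Apply (2.10) with $2^J\asymp k$. By (2.11) and the regular variation of $\phi$,
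$$\sqrt{\phi(n)}=(1+o(1))\sqrt{k\phi(\tau)}+O(k^{2/3}h(\tau)).$$
If $\beta_n$ is bounded, then $\phi(n)\sim k\phi(\tau)$, and Theorem 1.1(iv) gives the upper limit. In general,
$$\frac{\Psi_n}{\sqrt{2k\phi(n)}}=\max_{0\le t\le1}\{\sqrt{1-t}+\vartheta_nt^{3/2}\},\qquad\frac1{\vartheta_n}=\frac{\sqrt2+o(1)}{\chi\Theta\sqrt{\beta_{\lfloor\tau\rfloor}}}+o(1).$$
The maximum equals one exactly when $\vartheta_n\le\min_t(1-\sqrt{1-t})t^{-3/2}$. This minimum is attained at $t=3/4$ and equals $4/(3\sqrt3)$. The condition $\chi^2\Theta^2\beta/2\le16/27$ is $\beta\le\beta_c$. ∎

## 4. The Capacity Process: Invariance Principles

**Proof of Theorem 1.3.** (a) We use Skorohod embedding, as in [7, 14]. Put
$$\varepsilon_r=\sup_{t\ge2^{r/2}}h(t)^2/\phi(t),\qquad\omega_r=\sqrt{\varepsilon_r}\,\log r.$$
Then $\omega_r\to0$, and $\omega_r=O(r^{-c})$ under the stronger assumption. Divide each interval $(2^{r-1},2^r]$ into $2^{\lfloor\log_2r\rfloor}$ equal blocks, and add the block $(0,1]$. Let $n_i$ be the endpoints, $l_i=n_i-n_{i-1}$, and $U_i=\overline{\mathcal C}(n_{i-1},n_i]$.

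Fix $n=n_i\in(2^{r-1},2^r]$ and let $D_i=\sum_{j\le i}U_j-\overline{\mathcal C}_n$. This is a sum of centered terms $V$, one for each dyadic subinterval of $(0,2^r]$ that strictly contains a block, with the interval cut off at $n$. Generation $j$ contains at most $\min\{2^j,2r\}$ such intervals.

For $j\le3\log_2r$ we have $2^{j/2}h(2^{r-j})\le C\sqrt{\varepsilon_r\phi(n)}$, and we use (2.12) and (2.13). By the Marcinkiewicz–Zygmund inequality, the later generations contribute at most $Cp^{5/2}r^{-1/2}h(n)$ in $L^p$. With $p\approx3\log r$ we get
$$\|D_i\|_p\le C\omega_r\sqrt{\phi(n)\log r},\qquad\|D_i\|_2\le C\omega_r\sqrt{\phi(n)}.$$
There are at most $r$ indices $i$ for each $r$. So $D_i=O(\omega_r\sqrt{\phi(n)\log r})$ a.s., and $\sum_{j\le i}\mathbb EU_j^2=\phi(n)(1+O(\omega_r))$.

Skorohod's theorem provides a Brownian motion $B$ and independent times $T_j$ with $\sum_{j\le i}U_j=B_{T_1+\dots+T_i}$ and $\mathbb ET_j=\mathbb EU_j^2$. For fixed $p$ and $j\le i$, Lemma 2.6 gives
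$$\|T_j\|_p\le C_p\|U_j\|_{2p}^2\le C_p\phi(n)l_j/n.$$
Since $\sum_{j\le i}l_j^2\le Cn^2/r$, we have $\|\sum_{j\le i}\overline T_j\|_p\le C_p\phi(n)r^{-1/2}$. Hence, almost surely,
$$T_1+\dots+T_i=\phi(n)\big(1+O(\omega_r+r^{-1/4})\big).$$

By (2.17), between $n_i$ and $n_{i+1}$ the variance changes by $O(\phi(n)r^{-\delta})$, and $\overline{\mathcal C}$ changes by $O(\sqrt{\phi(n)}\,r^{-\delta})$ a.s. The Gaussian bound for Brownian oscillations and the Borel–Cantelli lemma now give, for all $n\in(2^{r-1},2^r]$,
$$\overline{\mathcal C}_n-B_{\phi(n)}=O\Big(\sqrt{\phi(n)(\omega_r+r^{-\delta})\log r}\Big)\quad\text{a.s.}$$
Both assertions follow.

(b) In this case $\sqrt{k\phi(n)}=o(\Psi_n)$, and $k\sqrt{\phi(\tau)}=O(\sqrt{k\phi(n)})$ by Lemma 6.1. If the approximation held, Theorem 1.1(iv) would give $\limsup B_{t_n}/\Psi_n=0$ and $\liminf B_{t_n}/\Psi_n=-1$ a.s. This contradicts the symmetry of $B$.

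(c) Here $h(t)=t^{2-\kappa}$ with $2-\kappa>1/2$. By (2.8) and the dyadic decomposition, for even $M\le n$,
$$\|\overline{\mathcal E}_n-\overline{\mathcal E}{}^{K_M}_n\|_2\le Cn^{2-\kappa}(M/n)^c.\tag{4.1}$$
Take $M\sim\epsilon n$ and let $n\to\infty$. By (2.3) and weak convergence, $\|\Gamma_1^\epsilon-\Gamma_1^{\epsilon'}\|_2\le C\epsilon^c$ for $\epsilon'<\epsilon$. Thus $\Gamma$ is well defined, and by scaling $\Gamma_n-\Gamma_n^M$ obeys the bound in (4.1).

Under A3, Fourier inversion gives
$$\sup_x|p_l(x)-\mathfrak p_l(x)|\le Cl^{-d/\alpha-c},\qquad\sup_x|K_M(x)-\mathfrak k_M(x)|\le CM^{-\kappa-c}.$$
Together with (2.1), the first bound shows that the laws of $S_l$ and $\lfloor Y_l\rfloor$ are within $Cl^{-c}$ in total variation.

Let $t_j=j^R$ with a large integer $R$. Independently for each $j$, couple the increments of $S$ and $Y$ over $(t_{j-1},t_j]$ so that they differ by at most $\sqrt d$, except with probability $Cj^{-(R-1)c}$. Then fill in both paths according to their conditional laws.

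Outside an event of probability $Cn^{-c}$, no coupling fails after time $\sqrt n$. The intervals that meet $(0,n]$ number at most $Cn^{1/R}$ and have length at most $Cn^{1-1/R}$. So, by (2.1) and its analog for $Y$, there is $c_0>0$ with the following property. For any $i,i'\in(2\sqrt n,n]$, $u\in(i-1,i]$ and $u'\in(i'-1,i']$,
$$\mathbb P\big(|(S_i-S_{i'})-(Y_u-Y_{u'})|>n^{(1-c_0)/\alpha}\big)\le Cn^{-c_0}.$$
The function $\mathfrak k_M$ is bounded by $CM^{-\kappa}$ and has Lipschitz constant $CM^{-\kappa-1/\alpha}$. For $M\sim n^{1-\eta}$ with $\eta\le c_0/2$, it follows that
$$\mathbb E|\overline{\mathcal E}{}_n^{K_M}-\Gamma^M_n|\le Cn^{2-c}M^{-\kappa},$$
with $c$ independent of $\eta$. Choose $\eta$ small, and combine this with (4.1) and Lemma 2.5:
$$\mathbb E|\overline{\mathcal C}_n+\chi\Gamma_n|\le Cn^{2-\kappa-c}.$$

By self-similarity and Fatou's lemma, $\Gamma$ inherits the increment bounds of $\overline{\mathcal C}$, and hence the maximal bound in (2.17). Apply the Borel–Cantelli lemma along $n=j^{R'}$ with $R'$ large, and use (2.17) with large $p$ for the intermediate times. This proves (c). ∎

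## 5. The Cardinality Process

**Proof of Theorem 1.4.** We use the notation of the theorem. In addition, let $K=\delta_0$ and $e_A=\mathbf 1_A$, and let $\nu$ be the counting measure on singletons. Then $|A|=\nu(w\cap A\ne\emptyset)$, and
$$V(A,B)=|A\cap B|=\langle e_A,Ke_B\rangle.$$
The estimates (2.2) and (2.3) remain valid with $K_j=p_j$. The mean $m(n)=\mathbb E|\mathcal R_n|$ satisfies $m(n)\sim\gamma n$ with $\gamma>0$.

For $\kappa>1$, the proofs in Sections 2–4 and 6 used other properties of the Green function in three places only: in (2.8), in (2.15), and in the bound $v\ge ch$. We now prove these three statements for the cardinality. Let $F=\delta_0-p_M$ with $M$ even, so that $\hat F=1-\hat p^M\in[0,1]$. We have
$$\int\mathsf G_u^2\le Ch(u),\qquad\int\hat F\,\mathsf G_u^2\le C\sum_j\min\{j+1,M\}q(j)\le Ch(M).\tag{5.1}$$

*Proof of (2.8).* The bound $Cp^2h(n/p)$ follows from (2.9) and $\hat F\le1$. For the other bound substitute $\zeta_r=\xi_r+\dots+\xi_p$ in (2.9). Bound the factors $\hat F(\xi_r)$ with even $r$ by one. For odd $r$ use
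$$\hat F(\zeta_r-\zeta_{r+1})\le2\hat F(\zeta_r)+2\hat F(\zeta_{r+1}),$$
which holds because $\hat F$ is an average of functions $1-\cos(\xi\cdot x)$. By (5.1), the integral is at most $(Ch(u)h(M))^{p/2}$.

*The analog of (2.15).* Let $A=\mathcal R'[0,s-1]$ and $B=\mathcal R[1,t]$, with $s,t\le n$, and let $M\sim n^{1-\eta}$. We show that
$$\mathbb E|\langle\mathbf 1_A,F*\mathbf 1_B\rangle|\le Ch(n)n^{-c\eta}.\tag{5.2}$$
Write $\mathbf 1_B=\sum_jw_j\delta_{S_j}$, where $w_j$ indicates that $S_j$ is not revisited during $(j,t]$. Let $\tilde w_j$ indicate that $S_j$ is not revisited during $(j,j+u]$, where $u=\lceil\sqrt{h(M)}\rceil$. The difference $w_j-\tilde w_j$ is independent of $S_j$, and
$$\mathbb E|w_j-\tilde w_j|\le Cu^{-c}+\mathbf 1_{\{j>t-u\}}.$$
Also $\mathbb E|F(S_i'-S_j)|\le Cq(i+j)$. Replacing $w$ by $\tilde w$ for both walks therefore costs at most $C(u^{-c}h(n)+u)$ in $L^1$.

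For $j\le j'$, the steps in $(0,j]$ and in $(j+u,j']$ are independent of $\tilde w_j$ and $\tilde w_{j'}$. Hence
$$\big|\mathbb E\,\tilde w_j\tilde w_{j'}e^{i\xi\cdot S_j+i\zeta\cdot S_{j'}}\big|\le|\hat p(\xi+\zeta)|^j\,|\hat p(\zeta)|^{(j'-j-u)_+}.$$
By Fourier inversion and (5.1), the modified sum has second moment at most
$$C\iint\hat F(\xi)\hat F(\zeta)\,\mathsf G_n(\xi+\zeta)^2\big(u^2+\mathsf G_n(\xi)^2+\mathsf G_n(\zeta)^2\big)\,d\xi\,d\zeta\le Ch(n)h(M).$$
This proves (5.2). It is (2.15) without the factor $2$, which accounts for the value $\chi=\gamma^2/2$. The rest of the proof of Lemma 2.5 is unchanged.

*The bound $v\ge ch$.* The proof of Lemma 2.5 does not use this bound. By that lemma and the local limit theorem,
$$v(n)=\gamma^2\sum_{i=0}^{n-1}\sum_{j=1}^np_{i+j}(0)+o(h(n))\ge ch(n)$$
for large $n$. ∎

## 6. Appendix: Variance Asymptotics

The following lemma covers both processes.

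**Lemma 6.1.** *If $1<\kappa\le3/2$, then $\phi(n)\asymp nL(n)$ for $n\ge2$, where $L(n)=\sum_{j\le n}h(j)^2/j^2$. For $\kappa<3/2$ this is of order $h(n)^2$.*

*Proof.* We first show that $\operatorname{Var}\mathcal E_n\asymp nL(n)$ for large $n$. We have $\mathcal E_n=nK(0)+2\sum_{i<j}K(S_j-S_i)$. Two terms of this sum are correlated only if their time intervals overlap. Let $s\ge1$ be the length of the overlap, and let $a,a'\ge0$ be the lengths of the parts outside it on the left and on the right. Each configuration has at most $n$ positions.

If the intervals cross, the covariance is at most
$$\mathbb E[K_a(S_s)K_{a'}(S_s)]\le Cq(a\vee a')\,q(s+a\wedge a').$$
Summing over $s$ and $a\wedge a'$ leaves $C\sum_{j\le n}q(j)h(j)=CL(n)$.

If the intervals are nested, put $t=a+a'$. The covariance is at most
$$K_s(0)\big(\|K_t\|_\infty-K_{t+s}(0)\big)\le Cq(s)\int\hat K\,(|\hat p|^t-\hat p^{t+s}).$$
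By A2, $\hat p$ is bounded away from $-1$. Therefore
$$\sum_{t\ge0}(t+1)\int\hat K\,(|\hat p|^t-\hat p^{t+s})\le C+\sum_{t\ge0}\min\{t+1,s\}\int\hat K|\hat p|^t\le Ch(s).$$
Summing over $s\le n$ again gives $CL(n)$. This proves the upper bound.

For the lower bound we use the inequality
$$\operatorname{Var}Z\ge\sum_r\operatorname{Var}\mathbb E[Z\mid X_r],\tag{6.1}$$
valid for any square integrable function $Z$ of the steps. Let $n/3\le r\le2n/3$ and $f(x)=\mathbb E[\mathcal E_n\mid X_r=x]$. Then
$$f(0)-f(x)=2\int(1-\cos\xi\cdot x)\,\hat K\,\frac{(1-\hat p^{r-1})(1-\hat p^{n-r+1})}{(1-\hat p)^2}\,d\xi,$$
and the integrand is nonnegative. Suppose that $b(t)<|x|\le b(2t)$, where $t_0\le t\le n$ and $t_0$ is a large constant. Restricting the integral to $1/2\le|\xi||x|\le1$ gives $f(0)-f(x)\ge ch(t)$. The step $X_r$ falls in this annulus with probability at least $c/t$. By A2,
$$\operatorname{Var}f(X_r)\ge c\,\mathbb E(f(0)-f(X_r))^2\ge c\sum_{t_0\le2^j\le n}2^{-j}h(2^j)^2\ge cL(n).$$
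Hence $\operatorname{Var}\mathcal E_n\ge cnL(n)$.

By Lemma 2.5, $\|W_n\|_2^2=O(nL(n))$ in all cases, and $\|W_n\|_2^2=o(nL(n))$ if $L$ is unbounded. This gives $\phi(n)\le CnL(n)$, and also the matching lower bound for large $n$ when $L$ is unbounded.

It remains to show that $\phi(n)\ge cn$ for $n\ge2$. Given $X_r=0$, with $2\le r\le n$, the range $\mathcal R_n$ has the law of $\mathcal R_{n-1}$. By (6.1) and the concavity of $m$,
$$\phi(n)\ge(n-1)\,\mathbb P(X_1=0)\,(m(n)-m(n-1))^2\ge(n-1)\,\mathbb P(X_1=0)\,\gamma^2.\qquad∎$$
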